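\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Movable Algebraic Singularities of Polynomial Hamiltonian Systems: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Kecker proved, for a class of polynomial Hamiltonian systems satisfying resonance conditions, that every movable singularity reached along a rectifiable curve is at most an algebraic branch point. We give a short proof of the full theorem, in which the curve is never deformed. One recursion yields the resonance conditions, the regularising coordinates and a local correction of the Hamiltonian. A cut-off function joins these corrections into a quantity that stays bounded along the curve.
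\end{abstract}

\section{Introduction}
\noindent A solution of a non-linear differential equation can become singular at a point where the equation is perfectly regular. Substituting formal series into the equation shows what such a movable singularity may look like. The harder problem is to prove that nothing else occurs.

For the Painlev\'e equations this problem is solved by the proofs of the Painlev\'e property, among them \cite{hinkkanen,huyan1,hukuhara,shimomura1,steinmetz}. S.~Shimomura \cite{shimomura2,shimomura3} carried the method over to equations with branched solutions, and G.~Filipuk and R.~Halburd \cite{filipuk} to the class $y''=P(z,y)$ with $P$ polynomial in $y$. T.~Kecker \cite{kecker} then treated Hamiltonian systems with leading terms $y_1^{M+1}$ and $y_2^{N+1}$ of arbitrary degrees. His theorem, restated below as Theorem~\ref{main}, is the subject of this article.

The proof in \cite{kecker} adds to the Hamiltonian $H$ a combination of monomials $y_2^k/y_1^l$ and shows that the sum is bounded on a curve leading to the singularity. Since these monomials have poles, the curve must first be deformed, twice, along infinitely many circular arcs. An iterated reduction of monomials then gives a linear differential equation for the sum, and a separate construction gives coordinates in which the singularity becomes a regular point. Later work by T.~Kecker and G.~Filipuk \cite{keckerfilipuk} and by M.~Dell'Atti and T.~Kecker \cite{dellatti} obtains such coordinates for particular degrees by blow-ups, and again relies on auxiliary functions. We know of no other proof for general $M$ and $N$.

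Our proof rests on the observation that $H$ needs correcting only where its two leading terms nearly cancel. Elsewhere $H'/H$ is already bounded. Cancellation occurs along finitely many branches at infinity, and near each branch the right correction is simply the Hamiltonian of the system in the regularising coordinates. We switch this correction on with a smooth cut-off function. The result is not analytic, but only its size along the curve matters. This removes both curve deformations and the reduction of monomials, and the leading coefficients need not be normalised.

Several ingredients come from earlier work. The plan of bounding a corrected Hamiltonian and then solving a regular initial value problem goes back to Painlev\'e, and our last step is the same as in \cite{filipuk,kecker}. N.~Ercolani and E.~Siggia \cite{ercolani} proposed obtaining coordinates at a pole by expanding the Hamilton--Jacobi equation, which is what our recursion does. J.~Hu and M.~Yan \cite{huyan2} showed how the Painlev\'e test gives a triangular canonical change of variables, with a new Hamiltonian obtained by dropping singular terms. For the first Painlev\'e equation, K.~Iwasaki and S.~Okada \cite{iwasaki} noted the link between this change of Hamiltonian and the classical auxiliary function. Separate treatment of different parts of infinity appears in the work of J.~Duistermaat and N.~Joshi \cite{duistermaat} and of H.~Chiba \cite{chiba}. What we add is the gluing argument of Section~\ref{integral}, and a derivation of everything it needs from the single identity (\ref{Kprime}). Apart from elementary analysis, we use only Cauchy's existence and uniqueness theorem.

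\section{The Hamiltonian system}
\noindent Let $M,N$ be positive integers with $MN>1$, and let
\begin{equation}
\label{H}
H(z,y_1,y_2)=a(z)y_1^{M+1}+b(z)y_2^{N+1}+\sum_{(i,j)\in I}\alpha_{ij}(z)y_1^iy_2^j ,
\end{equation}
where $I$ consists of the pairs of integers $i,j\geq0$ with
\begin{equation*}
i(N+1)+j(M+1)<(M+1)(N+1).
\end{equation*}
The coefficients are analytic in a domain $\Omega\subset\mathbf{C}$, and $\Phi$ denotes the set of zeros of $ab$. We study the system
\begin{equation}
\label{system}
y_1'=H_{y_2},\qquad y_2'=-H_{y_1}.
\end{equation}
Throughout, subscripted variables denote partial derivatives and a prime denotes the total derivative in $z$. In particular $H'=H_z$ on every solution.

At a point $z_0\in\Omega\setminus\Phi$ consider formal solutions
\begin{equation}
\label{formal}
y_1=\sum_{k=-N-1}^\infty c_{1,k}(z-z_0)^{\frac{k}{MN-1}},\qquad
y_2=\sum_{k=-M-1}^\infty c_{2,k}(z-z_0)^{\frac{k}{MN-1}},
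\end{equation}
whose leading coefficients $c_1=c_{1,-N-1}$ and $c_2=c_{2,-M-1}$ satisfy
\begin{equation}
\label{leading}
c_1^{MN-1}=\frac{-1}{(MN-1)^{N+1}a(z_0)^Nb(z_0)},\qquad c_2=(MN-1)a(z_0)c_1^M .
\end{equation}
With $d=\gcd\{M+1,N+1,MN-1\}$, define the positive integers
\begin{equation*}
p=\frac{N+1}{d},\qquad q=\frac{M+1}{d},\qquad r=\frac{MN-1}{d},\qquad D=p+q+r .
\end{equation*}
Then $D=(M+1)p=(N+1)q$, and $pi+qj<D$ for $(i,j)\in I$.

\begin{theorem}[Kecker \cite{kecker}]
\label{main}
Assume that for each $z_0\in\Omega\setminus\Phi$ and each pair $(c_1,c_2)$ satisfying (\ref{leading}), the system (\ref{system}) has a formal solution (\ref{formal}) with these leading coefficients. Let $\gamma\subset\Omega$ be a curve of finite length ending at $z_\infty\in\Omega\setminus\Phi$, and let $(y_1,y_2)$ be a solution that continues analytically along $\gamma$ except to its endpoint. Then, on a final piece of $\gamma$,
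\begin{equation}
\label{expansion}
y_1=\sum_{k=-p}^\infty C_{1,k}(z-z_\infty)^{k/r},\qquad
y_2=\sum_{k=-q}^\infty C_{2,k}(z-z_\infty)^{k/r}.
\end{equation}
The series converge in a punctured, branched neighbourhood of $z_\infty$, and their leading coefficients satisfy (\ref{leading}) with $z_0=z_\infty$.
\end{theorem}

\section{Preliminary lemmas}
\noindent Both lemmas of this section are classical. The first is due to Painlev\'e and the second is a form of Gronwall's inequality.

\begin{lemma}
\label{painleve}
Let $F$ be analytic on an open subset of $\mathbf{C}\times\mathbf{C}^m$ containing $(t_*,\eta)$. Let a solution $Y$ of $dY/dt=F(t,Y)$ be continued along a curve $\Gamma(s)$, $0\leq s<l$, with $\Gamma(s)\to t_*$ as $s\to l$. If $Y(\Gamma(s_n))\to\eta$ for some sequence $s_n\to l$, then on a final piece of $\Gamma$ the solution $Y$ agrees with one that is analytic at $t_*$.
\end{lemma}
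\begin{proof}
By Cauchy's theorem there is an $\varepsilon>0$ such that any solution with initial data close enough to $(t_*,\eta)$ is analytic in the disc of radius $\varepsilon$ about its initial point. For large $n$ this applies at $\Gamma(s_n)$, and the disc contains both $t_*$ and the rest of the curve.
\end{proof}

\begin{lemma}
\label{gronwall}
Let $W$ be a locally Lipschitz function on a bounded interval, with $|dW/ds|\leq C(1+|W|)$ almost everywhere. Then $W$ is bounded.
\end{lemma}
\begin{proof}
The function $\log(1+|W|)$ is Lipschitz with constant $C$.
\end{proof}

\section{Coordinates at infinity}
\label{coordinates}
\noindent Fix a closed disc $U\subset\Omega\setminus\Phi$ centred at $z_\infty$. All polynomials below have coefficients analytic in $z$ on $U$. Under the substitution
\begin{equation}
\label{uw}
y_1=u^{-p},\qquad y_2=u^{-q}w
\end{equation}
we have $H=u^{-D}h(z,u,w)$, where
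\begin{equation*}
h=a+bw^{N+1}+\sum_{(i,j)\in I}\alpha_{ij}u^{D-pi-qj}w^j .
\end{equation*}
The polynomial $h(z,0,w)=a+bw^{N+1}$ has $N+1$ simple roots, analytic on $U$. In this section we fix one of them, $\omega(z)$, and put
\begin{equation*}
\lambda(z)=h_w(z,0,\omega)=(N+1)b\,\omega^N\neq0 .
\end{equation*}
Given analytic functions $w_0=\omega,w_1,\dots,w_{D-1}$ on $U$, write $\rho=w_{p+q}$ and
\begin{equation}
\label{phipsi}
\phi(z,u)=\sum_{j=0}^{D-1}w_ju^j,\qquad
\psi(z,u)=\sum_{\substack{0\leq j<D\\ j\neq p+q}}\frac{p\,w_j'}{p+q-j}\,u^{j-p-q}.
\end{equation}
The function $\psi$ is chosen so that
\begin{equation}
\label{primitive}
\psi_u+pu^{-p-q-1}\phi_z=p\rho'/u .
\end{equation}

\begin{lemma}
\label{recursion}
The functions $w_1,\dots,w_{D-1}$ can be chosen so that
\begin{equation*}
f(z,u)=u^{-D}h(z,u,\phi)+\psi
\end{equation*}
is a polynomial in $u$.
\end{lemma}
\begin{proof}
We need the coefficients of $u^0,\dots,u^{D-1}$ in $h(z,u,\phi)+u^D\psi$ to vanish. The first is $a+b\omega^{N+1}=0$. For $1\leq j<D$, the coefficient of $u^j$ in $h(z,u,\phi)$ is $\lambda w_j$ plus a polynomial in $w_0,\dots,w_{j-1}$. The coefficient of $u^j$ in $u^D\psi$ is either zero or a constant multiple of $w_{j-r}'$. Since $r\geq1$ and $\lambda\neq0$, we can solve for $w_1,w_2,\dots$ in turn.
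\end{proof}

With this choice, introduce $\sigma$ and $v$ by
\begin{equation*}
\sigma=w-\phi(z,u)=u^Dv,
\end{equation*}
and regard $K=H+\psi$ as a function of $(z,u,v)$. Define the polynomial $g(z,u,\sigma)$ by $h(z,u,\phi+\sigma)-h(z,u,\phi)=\sigma g$. Then
\begin{equation}
\label{K}
K=f(z,u)+v\,g(z,u,u^Dv),\qquad g(z,0,0)=\lambda(z).
\end{equation}
Thus $K$ is a polynomial in $u$ and $v$. Substituting $v=(K-f)/g$ into $K_z=f_z+vg_z$ gives
\begin{equation}
\label{PQ}
K_z=PK+Q,\qquad P=g_z/g,\quad Q=f_z-Pf,
\end{equation}
where $P$ and $Q$ are analytic functions of $(z,u,\sigma)$ wherever $g\neq0$.

\begin{lemma}
\label{identities}
Every solution of (\ref{system}) with $y_1\neq0$, analytic or formal, satisfies
\begin{align}
K_v&=-pu^{r-1}u', \label{Kv}\\
K'&=K_z+p\rho'\,u'/u. \label{Kprime}
\end{align}
\end{lemma}
\begin{proof}
We have $y_2=u^{-q}\phi+u^{p+r}v$ and $H_{y_2}=y_1'=-pu^{-p-1}u'$. Hence $K_v=u^{p+r}H_{y_2}$, which is (\ref{Kv}), and
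\begin{equation*}
K_z=H_z+u^{-q}\phi_zH_{y_2}+\psi_z=H_z+\psi_z-pu^{-p-q-1}\phi_zu'.
\end{equation*}
On the other hand $K'=H'+\psi'=H_z+\psi_z+\psi_uu'$. Subtracting and using (\ref{primitive}) gives (\ref{Kprime}).
\end{proof}

\begin{lemma}
\label{resonance}
Under the assumption of Theorem~\ref{main}, $\rho$ is constant. Consequently $K'=K_z$ on solutions.
\end{lemma}
\begin{proof}
Let $z_0\in U$, and choose $e$ with
\begin{equation}
\label{e}
e^r=-(MN-1)b(z_0)\omega(z_0)^N .
\end{equation}
Since $b\omega^{N+1}=-a$, $pd=N+1$ and $Mp-q=r$, the pair $c_1=e^{-p}$, $c_2=\omega(z_0)e^{-q}$ satisfies (\ref{leading}). Take a formal solution with these leading coefficients, and write $t=z-z_0$, $\tau=t^{1/(MN-1)}$. In (\ref{uw}) we may choose the root $u$ so that, as formal series in $\tau$,
\begin{equation*}
u=e\tau^d(1+O(\tau)),\qquad w=\omega(z_0)+O(\tau).
\end{equation*}
Then $\sigma=O(\tau)$ and $g=\lambda(z_0)+O(\tau)$, so $P$ and $Q$ are power series in $\tau$, while $K$ is a Laurent series in $\tau$. By (\ref{PQ}) and (\ref{Kprime}),
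\begin{equation*}
K'=PK+Q+\frac{1}{t}\Bigl(\frac{p}{r}\rho'(z_0)+O(\tau)\Bigr).
\end{equation*}
If $K$ began with a power $t^{-\mu}$, $\mu>0$, the left side would contain $t^{-\mu-1}$, which is lower than every power on the right. So $K$ is a power series in $\tau$. The coefficient of $t^{-1}$ is now $0$ on the left and $p\rho'(z_0)/r$ on the right. Hence $\rho'(z_0)=0$.
\end{proof}

\begin{remark}
\label{HJ}
Let $S=\int u^{-q}\phi\,dy_1$, integrated term by term. Its logarithmic term is $\rho\log y_1$. When $\rho$ is constant we have $\psi=S_z$, and Lemma~\ref{recursion} says that $S_z+H(z,y_1,S_{y_1})$ is bounded as $u\to0$. This is the truncated Hamilton--Jacobi equation mentioned in the introduction.
\end{remark}

\section{An approximate first integral}
\label{integral}
\noindent Let $\gamma$ and $(y_1,y_2)$ be as in Theorem~\ref{main}, with $\gamma$ parametrised by arclength $s\in[0,l]$. By Lemma~\ref{painleve},
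\begin{equation*}
R=\max\{|y_1|^{1/p},|y_2|^{1/q}\}\to\infty\qquad\text{as } s\to l .
\end{equation*}
We discard initial pieces of $\gamma$ whenever convenient, so we may assume that $\gamma\subset U$ and that $R$ is as large as we wish. All constants in the estimates are independent of $s$.

Label the roots $\omega_1,\dots,\omega_{N+1}$, and attach the index $n$ to the objects constructed from $\omega_n$ in Section~\ref{coordinates}. Choose $\delta>0$ so small that, for all $z\in U$, the roots are more than $4\delta$ apart and
\begin{equation}
\label{compact}
g_n(z,u,\sigma)\neq0\qquad\text{for } |u|\leq\delta,\ |\sigma|\leq2\delta,\ 1\leq n\leq N+1 .
\end{equation}
Let $\chi:\mathbf{C}\to[0,1]$ be a smooth function with $\chi(\zeta)=1$ for $|\zeta|\leq\delta$ and $\chi(\zeta)=0$ for $|\zeta|\geq2\delta$. On each maximal interval of $s$ on which $y_1\neq0$, choose a continuous branch of $u=y_1^{-1/p}$, and define
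\begin{equation}
\label{W}
W=H+\sum_{n=1}^{N+1}\chi\bigl(w-\omega_n(z)\bigr)\,\psi_n(z,u).
\end{equation}
At a zero of $y_1$ put $W=H$. Near such a zero $y_2$ is bounded away from $0$, so $|w|=|y_2||y_1|^{-q/p}$ is large and the sum vanishes identically. Hence $W$ is a locally Lipschitz function of $s<l$.

\begin{lemma}
\label{bounded}
The function $W$ is bounded. Moreover, there is an $n$ such that, on a final piece of $\gamma$, we have $y_1\neq0$, $u\to0$, and $v_n$ is bounded.
\end{lemma}
\begin{proof}
Counting weights in (\ref{H}) and (\ref{system}) gives
\begin{equation*}
H'=H_z=O(R^D),\qquad y_1'=O(R^{p+r}),\qquad y_2'=O(R^{q+r}).
\end{equation*}
Wherever $|w-\omega_n|\leq2\delta$, the variable $w$ is bounded, so $|u|^{-1}$ is comparable to $R$. At such points
\begin{equation*}
\frac{u'}{u}=-\frac{y_1'}{py_1}=O(R^r),\qquad w'=u^qy_2'+qw\frac{u'}{u}=O(R^r),
\end{equation*}
and by (\ref{phipsi}), $\psi_n=O(R^{p+q})$ and $\psi_n'=O(R^{p+q+r})$. Since $p+q+r=D$, it follows that
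\begin{equation}
\label{crude}
W=ay_1^{M+1}+by_2^{N+1}+O(R^{D-1}),\qquad \frac{dW}{ds}=O(R^D)
\end{equation}
along $\gamma$, the second estimate holding almost everywhere. We distinguish two cases.

\medskip
\noindent\emph{Case 1: $y_1=0$, or $|w-\omega_n|\geq\delta$ for all $n$.} If $y_1\neq0$, then for some constant $c>0$,
\begin{align*}
|ay_1^{M+1}+by_2^{N+1}|&=|u|^{-D}|b|\prod_n|w-\omega_n|\\
&\geq c\,|u|^{-D}\max\{1,|w|\}^{N+1}=cR^D .
\end{align*}
If $y_1=0$, the left side equals $|b|R^D$ and the same bound holds after decreasing $c$. By (\ref{crude}) we obtain $|W|\geq\frac12cR^D$, and therefore $dW/ds=O(|W|)$.

\medskip
\noindent\emph{Case 2: $y_1\neq0$ and $|w-\omega_n|<\delta$ for some $n$.} Near such a point $W=K_n$. As $R$ is large, $u$ and $\phi_n-\omega_n$ are small, so $|u|\leq\delta$ and $|\sigma_n|\leq2\delta$. By (\ref{compact}) and compactness, $1/g_n$, $P_n$ and $Q_n$ are bounded. Lemma~\ref{resonance} and (\ref{PQ}) give $W'=P_nW+Q_n$, and therefore $dW/ds=O(1+|W|)$.

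\medskip
Lemma~\ref{gronwall} now shows that $W$ is bounded. Since $|W|\geq\frac12cR^D$ in Case~1 and $R\to\infty$, only Case~2 occurs on a final piece of $\gamma$. The index $n$ is constant there by continuity, $u=O(1/R)$ tends to $0$, and $v_n=(W-f_n)/g_n$ is bounded.
\end{proof}

\section{Proof of Theorem \ref{main}}
\begin{proof}
Take $n$ from Lemma~\ref{bounded} and drop it from the notation. By (\ref{K}) we have $K_v(z,0,v)=\lambda(z)$ for every $v$. Since $u\to0$ and $v$ is bounded, $K_v\to\lambda(z_\infty)\neq0$ along $\gamma$. Thus $u'\neq0$ on a final piece of $\gamma$ by (\ref{Kv}), and we may take $u$ as the independent variable. The identity $K'=K_z$ says that $K_uu'+K_vv'=0$. Together with (\ref{Kv}) it gives
\begin{equation}
\label{regular}
\frac{dz}{du}=-\frac{p\,u^{r-1}}{K_v},\qquad \frac{dv}{du}=-\frac{K_u}{K_v}.
\end{equation}

Choose $s_k\to l$ along which $v$ converges, say to $v_0$. The right sides of (\ref{regular}) are analytic at $(u,z,v)=(0,z_\infty,v_0)$. Lemma~\ref{painleve}, applied along the curve $u(\gamma(s))$, shows that $z$ and $v$ are analytic functions of $u$ at $u=0$. The first equation of (\ref{regular}) then integrates to
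\begin{equation*}
z-z_\infty=-\frac{p}{r\lambda(z_\infty)}\,u^r\,(1+O(u)).
\end{equation*}
Taking an $r$-th root and inverting, we obtain $u$ as a convergent power series in $(z-z_\infty)^{1/r}$. It begins with $e(z-z_\infty)^{1/r}$, where $e^r=-r\lambda(z_\infty)/p$, which is (\ref{e}) for $z_0=z_\infty$. Substitution into
\begin{equation*}
y_1=u^{-p},\qquad y_2=u^{-q}\bigl(\phi(z,u)+u^Dv\bigr)
\end{equation*}
gives the convergent expansions (\ref{expansion}). Their leading coefficients are $e^{-p}$ and $\omega(z_\infty)e^{-q}$, and these satisfy (\ref{leading}) as in the proof of Lemma~\ref{resonance}.
\end{proof}

\section{Examples of low degree}
\noindent The formal solutions were used only to show that the functions $\rho_n$ are constant. The conclusion of Theorem~\ref{main} therefore holds whenever $\rho_n'\equiv0$ for all $n$, and Lemma~\ref{recursion} computes these conditions directly.

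\subsection{Case $M=1$, $N=2$}
The equation $y''=6y^2+\alpha(z)$ corresponds to $H=\frac12y_1^2-2y_2^3-\alpha y_2$ with $y=y_2$. Here $(p,q,r)=(3,2,1)$ and $h=\frac12-2w^3-\alpha u^4w$. With $\omega^3=\frac14$ the recursion gives
\begin{equation*}
w_1=w_2=w_3=0,\qquad w_4=-\frac{\alpha}{6\omega},\qquad \rho=w_5=-\frac{\alpha'}{3}.
\end{equation*}
The condition is $\alpha''\equiv0$, which leads to the first Painlev\'e equation. The correction $\psi=-\alpha'/(2\omega u)$ agrees to leading order with the classical term $\alpha'y'/(2y)$.

\subsection{Case $M=N=2$}
Let $H=\frac13y_1^3+\frac13y_2^3+\alpha_{11}y_1y_2+\alpha_{10}y_1+\alpha_{01}y_2$, so that $p=q=r=1$ and $\omega^3=-1$. Two steps of the recursion give
\begin{equation*}
w_1=\omega^2\alpha_{11},\qquad \rho=w_2=-\alpha_{11}'+\omega\alpha_{10}+\omega^2\alpha_{01}.
\end{equation*}
This is constant for all three roots exactly when $\alpha_{11}''\equiv\alpha_{10}'\equiv\alpha_{01}'\equiv0$, in agreement with \cite{kecker}.

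\section{Summary and Outlook}
\noindent We have proved Theorem~\ref{main} on the given curve, using the Hamiltonian where its leading terms do not cancel and the Hamiltonian of the regularised system where they do. The two are joined at no cost, because the correction has size $R^{D-r}$ and the cut-off varies at a rate of at most $R^r$. Finiteness of the length is needed to apply Lemma~\ref{gronwall}, so the argument says nothing about curves of infinite length. It also requires the roots of $h(z,0,w)$ to be simple. It would be interesting to know whether the same gluing applies to Hamiltonians with degenerate leading parts.

\end{document}
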